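\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{requirement}[theorem]{Requirement}
\newtheorem{example}[theorem]{Example}

\newcommand{\univ}{\mathcal{U}}
\newcommand{\good}{\mathcal{F}}
\newcommand{\ptime}{\mathcal{T}}
\newcommand{\parent}{\textnormal{\textsc{parent}}}
\newcommand{\pivot}{\textnormal{\textsc{pivot}}}
\newcommand{\core}{\textnormal{\textsc{core}}}
\newcommand{\key}{\textnormal{\textsc{key}}}
\newcommand{\repair}{\textnormal{\textsc{repair}}}
\newcommand{\resume}{\textnormal{\textsc{resume}}}
\newcommand{\child}{\textnormal{\textsc{child}}}
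\newcommand{\qexd}{\hfill$\blacktriangleleft$}

\title{Listing Minimal Subset Feedback Vertex Sets\\
and Other Cycle Transversals in Biased Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many deletion problems on undirected graphs (e.g., feedback vertex set, odd
cycle transversal, multiway cut) ask to hit the unbalanced cycles of a
\emph{biased graph}. A prominent case is the subset feedback vertex set, which
must hit the cycles passing through a given set of vertices. It was an open
problem whether the inclusion-minimal subset feedback vertex sets can be listed
in time polynomial in their number, even in split graphs. In this paper we list
them in every graph with $n$ vertices and $m$ edges with delay
$O(m^2\alpha(n))$ and $O(n)$ additional space. More generally, we obtain
polynomial delay and linear space for every biased graph given by an oracle,
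with any set of undeletable vertices. As a consequence we also (i)~list the
minimal node multiway cuts with polynomial delay in linear rather than
exponential space, and (ii)~lower the best known delay for minimal feedback
vertex sets, with or without a bound on the space.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Removing vertices from a graph so that no cycle of some unwanted kind survives
is one of the oldest tasks in graph algorithms. Depending on the cycles, it
models deadlock recovery, the search for a bipartite part of a network, or the
separation of terminals. When there is no clear objective function, one asks for
all the inclusion-minimal ways of doing so. There can be exponentially many of
them, so an algorithm is judged by its \emph{delay}, the longest time it runs
without an output, and by the memory it needs~\cite{JYP}.

\paragraph*{Biased graphs and minimality.}
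Our graphs are undirected and loopless, and two parallel edges form a cycle. We
write $n=|V|$ and $m=|E|$, and we discard isolated vertices, so that $n=O(m)$. A
\emph{theta} consists of two vertices joined by three internally disjoint paths,
and it contains three cycles. A \emph{biased graph}~\cite{Zas} is a graph
$G=(V,E)$ in which some cycles are declared \emph{balanced}, subject to one
rule: if two cycles of a theta are balanced, so is the third. A subgraph is
balanced if all its cycles are.

We are also given a set $K\subseteq V$ of undeletable vertices such that $G[K]$
is balanced. A \emph{transversal} is a set $D\subseteq V\setminus K$ such that
$G-D$ is balanced, and our goal is to list the minimal ones. It is convenient to
list their complements. Put
\[
\univ=V\setminus K,\qquad G_X=G[X\cup K],\qquad
\good=\{X\subseteq\univ : G_X\text{ is balanced}\}.
\]
The set system $(\univ,\good)$ is \emph{hereditary}, i.e., closed under taking
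subsets. Its members are called \emph{feasible}, and its maximal members are
called \emph{solutions}.

An important special case is that of \emph{gain graphs}. Each edge, traversed
from $y$ to $z$, carries an element $g(y,z)=g(z,y)^{-1}$ of a group $\Gamma$,
and a cycle is balanced if the product along it is the identity.
Table~\ref{tbl:classes} collects the examples that we will use.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
\textsc{transversal} & \textsc{balanced cycles}\\
\hline
Subset feedback vertex set for $S\subseteq V$ & those that avoid $S$\\
Feedback vertex set & none (take $S=V$)\\
Group feedback vertex set & those of a gain graph\\
Odd cycle transversal & even cycles (gains in $\mathbb{Z}_2$)\\
Node multiway cut for $k$ terminals & gains in $\mathbb{Z}_k$, see Section~\ref{sec:stateless}\\
\hline
\end{tabular}
\caption{Deletion problems described by biased graphs.}
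\label{tbl:classes}
\end{table}

\paragraph*{Case studies and open problems.}
A \emph{subset feedback vertex set} for $S\subseteq V$ is a set of vertices
meeting every cycle that passes through $S$. Fomin et al.~\cite{FHKPV} list the
minimal ones in $O(1.8638^n)$ time, however few they are. For $S=V$, polynomial
delay has been known since the work of Schwikowski and Speckenmeyer~\cite{SS}.
Golovach et al.~\cite{GHKS} asked whether, for general $S$, the running time can
be made polynomial in the number of solutions, even just in chordal or split
graphs. To our knowledge the question has remained open.

A \emph{node multiway cut} is a set of non-terminal vertices whose removal
separates each of $k$ terminals from all the others. Kurita and
Kobayashi~\cite{KK} list the minimal ones with polynomial delay, but they need
exponential space. They obtain polynomial space only for the version in which
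edges are deleted.

\paragraph*{Results.}
We solve both problems with one algorithm. Below, $\alpha$ is the inverse
Ackermann function. The graph is read-only, space is counted in words, and the
workspace of the oracle is not counted.

\begin{theorem}
\label{thm:main}
The minimal transversals of a biased graph, for any set $K$ of undeletable
vertices, can be listed deterministically and without repetitions in $O(n)$
additional space, with the following delay.
\begin{enumerate}
\item $O(m^2(n+t))$, if one can test in time $t$ whether a cycle is balanced.
\item $O(m^2\alpha(n))$ for subset feedback vertex sets.
\item $O(\min\{m,|\Gamma|n\}\cdot m\,\alpha(n))$ for gain graphs, if an element
of $\Gamma$ fits in a word and group operations take constant time.
\end{enumerate}
\end{theorem}

Table~\ref{tbl:comparison} compares these bounds with the earlier ones. Thanks
to the undeletable vertices, the theorem also covers the deletion of edges.

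\paragraph*{Techniques.}
We build on the framework of Conte, Grossi, Marino and Versari~\cite{CGMV} for
reverse search~\cite{AF}. Their key idea is to read a solution in a
\emph{canonical order} that depends on the solution itself, namely the order in
which a layered visit meets its elements. The parent of a solution is a
completion of a prefix, called the core. A child is recovered by finding a
feasible set that contains the core and one more element, visiting that set, and
cutting the visit short at the new element. Since all of this can be recomputed
from a single solution, no memory of the past is needed.

In~\cite{CGMV} the feasible set is found by solving a \emph{restricted problem},
which in our setting has exponentially many solutions. We therefore change two
things. First, our canonical order includes the elements that are \emph{not} in
the solution. Second, we cut it at the moment when all the elements left out so
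far have become impossible to add. With this choice \emph{every} feasible
superset of the prefix reproduces the prefix when it is visited
(Lemma~\ref{lem:resume}), so it is enough to find any one of them. In a biased
graph such a superset is obtained by deleting vertices next to the new one. For
forests and bipartite graphs this local step is due to Conte et
al.~\cite{CU,CGMUV}. We extend it to all biased graphs and to undeletable
vertices.

\section{Related work}
\label{sec:related}

\paragraph*{The restricted problem and the framework by Conte et al.}
Given a solution $P$ and an element $w\notin P$, the restricted problem asks for
all the maximal feasible subsets of $P\cup\{w\}$. Lawler et al.~\cite{LLR},
extending Tsukiyama et al.~\cite{TIAS}, showed that a hereditary system can be
listed efficiently when this problem is easy. Cohen et al.~\cite{CKS} treated
connected hereditary properties in exponential space, and Conte et
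al.~\cite{CGMV} reduced the space to polynomial. In all three frameworks the
delay is at least the time spent on one restricted problem.

\paragraph*{Proximity search.}
The technique of Conte and Uno~\cite{CU}, developed further
in~\cite{CGMUV,Cao}, replaces the restricted problem with a few local moves. It
normally stores all the solutions found so far. The authors of~\cite{CGMUV}
also combine it with~\cite{CGMV}, and obtain polynomial space for induced
bipartite subgraphs, forests and trees, and for a geometric problem. This is the
work closest to ours. It does not treat subset feedback sets, multiway cuts or
general biased graphs, and our polynomial-space bounds are smaller on the two
problems that we have in common.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
\textsc{problem} & \textsc{earlier delay} & \textsc{earlier space}
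 & \textsc{this work}, $O(n)$ space\\
\hline\hline
Subset feedback vertex set & $O(1.8638^n)$ in total~\cite{FHKPV} & &
 $O(m^2\alpha(n))$\\
\hline
Node multiway cut & polynomial~\cite{KK} & exponential & $O(knm\,\alpha(n))$\\
\hline
Feedback vertex set & $O(nm^2)$~\cite{SS} & exponential & $O(m^2\alpha(n))$\\
 & $O(n^2m^2)$~\cite{CGMUV} & $O(m)$ & \\
\hline
Odd cycle transversal & $O(n(m+n\alpha(n)))$~\cite{CGMUV} & exponential &
 $O(nm\,\alpha(n))$\\
 & $O(n^2(m+n\alpha(n)))$~\cite{CGMUV} & $O(m)$ & \\
\hline
Any biased graph & none known to us & & $O(m^2(n+t))$\\
\hline
\end{tabular}
\caption{Listing the minimal transversals: earlier bounds and ours.}
\label{tbl:comparison}
\end{table}

\paragraph*{Cuts and hitting sets.}
Minimal multicuts, which generalize multiway cuts, can be listed in incremental
polynomial time~\cite{KBBEGM,KK}. General results on hitting sets do not help
here. Minimal hitting sets of an explicit hypergraph cannot be listed in
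output-polynomial time under the Exponential Time Hypothesis~\cite{KKW}, and
under its strong version polynomial delay fails already for hyperedges of size
four~\cite{Mary}. Moreover our hyperedges, the unbalanced cycles, can be
exponentially many.

\paragraph*{Biased graphs.}
These objects were introduced by Zaslavsky~\cite{Zas}. Wahlstr\"om~\cite{Wah}
used them as a common setting for parameterized deletion algorithms, with access
to the balanced cycles through an oracle. We adopt the same model for listing.

\section{Enumeration Framework for Hereditary Set Systems}
\label{sec:framework}

In this section $(\univ,\good)$ is any hereditary set system with
$\emptyset\in\good$ and $|\univ|\le n$. We write $X+v$ for $X\cup\{v\}$. A set
$X$ \emph{blocks} an element $v$ if $X+v\notin\good$. In that case every
superset of $X$ blocks $v$ too.

\subsection{Roadmap}

Section~\ref{sec:obstacles} shows why the restricted problem cannot be used.
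Section~\ref{sec:canonical} defines the canonical order and the parent of a
solution. It reduces the generation of the children to one condition,
Requirement~\ref{req:repair}. Section~\ref{sec:biased} meets this condition in
biased graphs. Section~\ref{sec:stateless} removes the recursion stack and
proves Theorem~\ref{thm:main}.

\subsection{Using reverse search: initial obstacles}
\label{sec:obstacles}

Reverse search arranges the solutions in a rooted tree and walks through it. For
polynomial delay we need to compute the parent of a solution, and all its
children, in polynomial time. We cannot afford to look for the children among
all the solutions of the restricted problem.

\begin{example}
Join two vertices $c$ and $s$ by $r\ge2$ disjoint paths $c\,a_i\,b_i\,s$, and
let $S=\{s\}$ and $K=\emptyset$. The set $P=V\setminus\{s\}$ is a solution. Keep
the whole first path, and delete exactly one of $a_i,b_i$ for every $i\ge2$. We
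obtain $2^{r-1}$ maximal feasible subsets of $P+s$.\qexd
\end{example}

The standard parent does not avoid the difficulty. If it is defined through a
prefix in a \emph{fixed} order of the vertices, that prefix may be disconnected.
A new vertex may then close cycles that can be cut in many places, far from the
vertex itself, and we do not know which cut spares the prefix.

\subsection{Using reverse search: canonical ordering}
\label{sec:canonical}

A \emph{scan} examines all the elements of $\univ$, one at a time, and accepts
or rejects each of them. We fix a \emph{scan rule}, which chooses the next
element as a function of the decisions made so far. The scan of a set $X$ is the
one that accepts exactly the elements of $X$. It produces the \emph{canonical
order} $x_1,\dots,x_{|\univ|}$ of $X$, which is a permutation of the whole of
$\univ$. We put $X[j]=X\cap\{x_1,\dots,x_j\}$. An induction on $j$ gives the
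following.

\begin{fact}
\label{fact:agree}
If $Y\cap\{x_1,\dots,x_j\}=X[j]$, then the scans of $X$ and $Y$ examine the same
first $j$ elements, decide them in the same way, and examine the same element
next.
\end{fact}

For $X\ne Y$ we write $X\prec Y$ if, at the first step where the two scans decide
differently, the scan of $X$ accepts. This is the lexicographic order on the
sequences of decisions, so it is a total order.

\begin{definition}
An index $j\in\{0,\dots,|\univ|\}$ is \emph{final} for a feasible set $X$ if
every $x_i\notin X$ is blocked by $X[\max\{i,j\}]$.
\end{definition}

In words, whatever was rejected in the first $j$ steps is blocked at step $j$,
and whatever is rejected later is blocked when it is examined. An index larger
than a final one is final, and $X$ has a final index if and only if it is
maximal. The index $0$ is final for exactly one solution, obtained by accepting
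every element that is not blocked by those already accepted. We call this
solution the \emph{root}.

\begin{definition}
\label{def:parent}
Let $T$ be a solution other than the root, with canonical order
$t_1,t_2,\dots$, and let $p\ge1$ be its smallest final index. We put
$\pivot(T)=t_p$ and $\core(T)=T[p-1]$. The set $\parent(T)$ is obtained from
$\core(T)$ by considering $t_1,t_2,\dots$ in turn, and adding each element that
the current set does not block.
\end{definition}

\begin{lemma}
\label{lem:parent}
Let $T$ be a solution other than the root, $w=\pivot(T)$ and $P=\parent(T)$.
Then $w\in T$, the set $P$ is a solution with $w\notin P$, and $P\prec T$.
\end{lemma}

\begin{proof}
As $p$ is final and $p-1$ is not, some $t_i\notin T$ is blocked by
$T[\max\{i,p\}]$ and not by $T[\max\{i,p-1\}]$. These two sets differ, so $i<p$
and $w=t_p\in T$. Thus some element rejected before $w$ is not blocked by
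$\core(T)$. Let $x$ be the first such element.

The set $P$ is feasible and blocks every element outside it, so it is a
solution. The elements rejected before $x$ are blocked by $\core(T)$, hence $x$
is the first element added in the construction of $P$. Since $p$ is final,
$\core(T)+w$ blocks $x$, and therefore $w\notin P$. Finally, $P$ and $T$ contain
the same elements among those preceding $x$, while $x\in P\setminus T$. By
Fact~\ref{fact:agree}, $P\prec T$.
\end{proof}

The parent function therefore arranges all the solutions in one tree. Note that
$\core(T)$ need not be a prefix of the parent, whose scan can take a different
course after $x$. The next lemma shows that this does no harm. For a feasible
set $R$ and $w\in R$, let $\resume(R,w)$ be the set accepted by the following
scan. Up to and including $w$, accept the elements of $R$. Afterwards, accept
every element that is not blocked by those already accepted.

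\begin{lemma}
\label{lem:resume}
Let $T$ be a solution other than the root, and $w=\pivot(T)$. Then
$\resume(R,w)=T$ for \emph{every} feasible set $R\supseteq\core(T)+w$.
\end{lemma}

\begin{proof}
Let $w=t_p$, so that $\core(T)+w=T[p]$. Every $t_i\notin T$ with $i<p$ is
blocked by $T[p]$, so it is not in the feasible set $R$. Hence
$R\cap\{t_1,\dots,t_p\}=T[p]$, and by Fact~\ref{fact:agree} the scan defining
$\resume(R,w)$ makes the same first $p$ steps as that of $T$. Suppose that the
two scans coincide before step $i>p$. If $t_i\in T$, then $T[i-1]$ does not
block it. If $t_i\notin T$, then $T[i]=T[i-1]$ blocks it, because $p$ is final.
In both cases step $i$ coincides as well.
\end{proof}

All that is left to the designer is to produce, from the parent, some feasible
set containing the core and the pivot. It need not be maximal in any sense.

\begin{requirement}
\label{req:repair}
For every solution $P$ and $w\notin P$ there is an ordered list of \emph{keys}
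$\kappa$, each giving a feasible set $\repair(P,w,\kappa)$ that contains $w$.
Moreover, let $T$ be a solution whose scan accepts $w$, and let $A$ be the set
accepted before $w$. If $A\subseteq P$, then from $A$, $w$ and $P$ we can
compute a key $\kappa$ such that $A\subseteq\repair(P,w,\kappa)$.
\end{requirement}

For a solution $T$ other than the root, we denote by $\key(T)$ the key computed
from $\core(T)$, $\pivot(T)$ and $\parent(T)$.

\begin{algorithm}[t]
\caption{Generating a child of the solution $P$}
\label{alg:child}
\small
\DontPrintSemicolon
\SetKwProg{Fn}{Function}{}{}
\Fn{$\child(P,w,\kappa)$}{
  $T\gets\resume(\repair(P,w,\kappa),w)$\;
  $A\gets$ the elements accepted before $w$ in the scan of $T$\;
  $Z\gets$ the elements rejected before $w$ in the scan of $T$\;
  \lIf{\upshape some element of $Z$ is not blocked by $A+w$}{\Return{\upshape null}}
  \lIf{\upshape all the elements of $Z$ are blocked by $A$}{\Return{\upshape null}}
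  \lIf{\upshape $\parent(T)=P$ and $\key(T)=\kappa$}{\Return{$T$}}
  \Return{\upshape null}\;
}
\end{algorithm}

We measure time in \emph{passes}. A pass starts from the empty set and grows a
feasible set, inserting each element at most once and testing each element for
being blocked $O(1)$ times. The order is either given in advance or chosen by
the scan rule. Let $\ptime$ bound the time of one pass, of one call to
$\repair$, and of the computation of one key.

\begin{theorem}
\label{thm:children}
Under Requirement~\ref{req:repair}, $\child(P,w,\kappa)$ in
Algorithm~\ref{alg:child} takes $O(\ptime)$ time. It returns a set $T$ if and
only if $T$ is a solution with
$\langle\parent(T),\pivot(T),\key(T)\rangle=\langle P,w,\kappa\rangle$.
\end{theorem}

\begin{proof}
Let $T$ be the set computed in the first line, and let $j$ be the position of
$w$ in its canonical order. By the definition of $\resume$, every element
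rejected after $w$ is blocked when it is examined. So $T$ survives the first
test exactly when $j$ is final, and the second exactly when $j-1$ is not.
Together, the two tests say that $T$ is a solution, other than the root, with
pivot $w$ and core $A$. The last test checks the rest of the triple.

Conversely, let $T$ be a solution with that triple. Then $\core(T)\subseteq P$,
and $w\notin P$ by Lemma~\ref{lem:parent}. By Requirement~\ref{req:repair},
$\repair(P,w,\kappa)$ contains $\core(T)+w$. By Lemma~\ref{lem:resume} the first
line computes $T$, which survives all the tests.

The call to $\resume$ and the first two tests form one pass. As the core is then
known, the parent takes one more pass.
\end{proof}

\section{Refined Framework for Biased Graphs}
\label{sec:biased}

We return to the system defined in Section~\ref{sec:intro}. We first recall why
the rule on thetas makes blocking a local matter. The next lemma is standard in
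the theory of biased graphs~\cite{Zas}, and we prove it for completeness.

Let $H$ be a connected balanced subgraph and $w$ a vertex outside $H$. Two
distinct edges $e,f$ from $w$ to $H$ \emph{agree} if they form a balanced cycle
with some path of $H$ between their ends. Every edge agrees with itself.

\begin{lemma}
\label{lem:theta}
If $e\neq f$ agree, then they form a balanced cycle with every path of $H$
between their ends. Moreover, agreement is an equivalence relation.
\end{lemma}

\begin{proof}
Let $Q\ne Q'$ be paths of $H$ from the end of $e$ to the end of $f$, and suppose
that $Q$ gives a balanced cycle. Let $a$ be the last vertex of their common
initial segment, and let $b$ be the next vertex of $Q'$ that lies on $Q$. Then
$b$ comes after $a$ on $Q$ too. Replace the part of $Q$ between $a$ and $b$ by
the corresponding part of $Q'$, and call the new path $Q''$. The two exchanged
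parts form a cycle of $H$, which is balanced. This cycle and the cycles given by
$Q$ and $Q''$ are the three cycles of a theta. Hence $Q''$ gives a balanced
cycle. As $Q''$ shares a longer initial segment with $Q'$ than $Q$ does, the
first claim follows by induction.

For transitivity, take three distinct edges from $w$ to $H$, and a minimal
subtree of $H$ containing their ends. Together they form a theta, with one cycle
for each pair of the three edges. If two of these pairs agree, so does the
third.
\end{proof}

Consequently, a feasible set $X$ blocks $w\notin X$ if and only if two edges
from $w$ to the same component of $G_X$ disagree.

We now choose the scan rule. A \emph{hub} is a connected component of $G[K]$.
Two vertices of $\univ$ are \emph{linked} if they are adjacent, or are both
adjacent to the same hub. The scan keeps a queue, initially empty, and repeats
the following step.

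\begin{quote}
If the queue is empty, put in it the smallest vertex of $\univ$ that has never
entered it. Extract the first vertex $v$ and examine it. If $v$ is accepted,
append all the vertices linked to $v$ that have never entered the queue, in an
order fixed by the adjacency lists.
\end{quote}

Each hub needs to be explored only once, when the first vertex adjacent to it is
accepted. So the choices of a whole scan take $O(m)$ time and $O(n)$ space.

Let $A$ be the set accepted before $w$ in some scan. An edge at $w$ is
\emph{old} if its other end is in $A$, or in a hub that has a neighbor in $A$.
The next lemma is the only property of the scan rule that we need.

\begin{lemma}
\label{lem:old}
All the old edges at $w$ end in the same component of $G_A$.
\end{lemma}

\begin{proof}
Split the scan into phases, starting a new one whenever a step finds the queue
empty. Every vertex of a phase, except the first, is linked to a vertex accepted
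earlier in that phase. Hence the vertices of $A$ in any one phase lie in one
component of $G_A$.

Suppose that $a\in A$ is linked to $w$. Then $w$ has entered the queue by the
time the step that accepts $a$ is over. So $w$ is examined before the phase of
$a$ ends, and it belongs to that phase. Every old edge ends at such a vertex
$a$, or in a hub adjacent to one.
\end{proof}

Next we define $\repair$. Let $P$ be a solution and $w\in\univ\setminus P$. If
$\{w\}$ is not feasible, then $w$ is in no solution and its list of keys is
empty. Assume from now on that $\{w\}$ is feasible.

\begin{definition}
\label{def:selection}
A \emph{selection} is a set $F$ of edges from $w$ to $G_P$, such that any two of
them that end in the same component of $G_P$ agree. The other edges from $w$ to
$G_P$ are \emph{bad}. The set $R(F)$ is obtained from $P+w$ by removing, for
each bad edge $wz$,
\begin{itemize}
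\item the vertex $z$, if $z\in P$;
\item all the vertices of $P$ adjacent to the hub of $z$, if $z\in K$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:key}
For every selection $F$, the set $R(F)$ is feasible. If $A\subseteq P$ is the
set accepted before $w$ in a scan, and $F$ contains all the old edges at $w$,
then $A\subseteq R(F)$.
\end{lemma}

\begin{proof}
Let $C$ be a cycle of $G_{R(F)}$. If $C$ avoids $w$, then it lies in $G_P$ and
is balanced. Otherwise let $e,f$ be its edges at $w$, and note that $C-w$ is a
path in $G_P$. If $e,f\in F$, they end in the same component of $G_P$ and agree,
so $C$ is balanced by Lemma~\ref{lem:theta}.

Suppose instead that $e$ is bad. Its other end was not removed, so it lies in a
hub, and this hub has no neighbor in $R(F)\setminus\{w\}$. The path $C-w$ cannot
leave the hub. Hence $C$ lies in $G_{\{w\}}$, which is balanced.

For the second claim, no bad edge is old. So a bad edge ends in $P\setminus A$,
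or in a hub without neighbors in $A$. In neither case is a vertex of $A$
removed.
\end{proof}

We use one of two lists of selections, and we set
$\repair(P,w,\kappa)=R(F_\kappa)$. Both lists contain a special key $\bot$, with
$F_\bot=\emptyset$.

\begin{itemize}
\item \emph{Edge keys.} There is a key for each edge $e$ from $w$ to $G_P$. The
set $F_e$ consists of the edges at $w$ that end in the same component as $e$ and
agree with it. It is a selection by Lemma~\ref{lem:theta}.

\item \emph{Group keys,} for a gain graph over a finite group $\Gamma$. As $G_P$
is balanced, there is a map $\varphi$ from its vertices to $\Gamma$ with
$\varphi(z)=\varphi(y)g(y,z)$ on all its edges. We fix $\varphi$ by giving the
identity to the smallest vertex of each component. An edge from $z$ to $w$
\emph{proposes} the value $\varphi(z)g(z,w)$. A cycle $w,y,\dots,z,w$ has gain
\[
\bigl(\varphi(y)g(y,w)\bigr)^{-1}\,\varphi(z)g(z,w),
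\]
so two edges ending in the same component agree exactly when they propose the
same value. There is a key for each $\gamma\in\Gamma$, and $F_\gamma$ is the set
of edges that propose $\gamma$.
\end{itemize}

\begin{lemma}
\label{lem:req}
Both lists fulfill Requirement~\ref{req:repair}. For a fixed $P$, the number of
pairs $(w,\kappa)$ is at most $2m+n$ with edge keys, and at most
$(|\Gamma|+1)n$ with group keys.
\end{lemma}

\begin{proof}
All the sets $R(F_\kappa)$ contain $w$, and they are feasible by
Lemma~\ref{lem:key}. Let $A\subseteq P$ be as in the requirement. Then $A+w$ is
feasible, and so is $\{w\}$. If there is no old edge at $w$, we return $\bot$.
Otherwise let $e$ be the first old edge. We return $e$ in the first list, and
the value proposed by $e$ in the second.

By Lemma~\ref{lem:old} the old edges end in one component of $G_A$. They agree
pairwise, because $A+w$ is feasible. As $G_A$ is a subgraph of $G_P$, they also
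end in one component of $G_P$ and agree there. So the selection of the returned
key contains all of them, and Lemma~\ref{lem:key} applies. The counts are
immediate.
\end{proof}

\begin{example}
Consider the cycle with edges $12$, $24$, $43$, $31$, and let $S=\{4\}$ and
$K=\emptyset$. The root is $\{1,2,3\}$. The canonical order of $T=\{2,3,4\}$ is
$1,2,4,3$, and the rejected vertex $1$ becomes blocked only when $3$ is
accepted. So $\pivot(T)=3$, $\core(T)=\{2,4\}$ and $P=\parent(T)=\{1,2,4\}$.

The core is not a prefix of $P$, whose scan begins by accepting $1$. The only
old edge at $3$ is $34$, and it disagrees with $31$. The repair for the key $34$
therefore removes $1$, and the scan of the resulting set finds $T$ again.\qexd
\end{example}

It remains to bound $\ptime$. We maintain a growing balanced graph $G_X$ under
two queries: finding the component of a vertex, and deciding whether two edges
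from an outside vertex to one component agree.

\begin{lemma}
\label{lem:time}
In $O(n)$ space we have $\ptime=O(m(n+t))$ with an oracle that takes time $t$,
and $\ptime=O(m\,\alpha(n))$ for subset feedback vertex sets and for gain
graphs.
\end{lemma}

\begin{proof}
To test whether $X$ blocks $v$, we compare each edge from $v$ to $G_X$ with the
first such edge that ends in the same component. This suffices by transitivity.
So a pass consists of $O(m)$ queries and edge insertions, including those needed
to build $G[K]$. The same holds for computing a selection. Given the selection,
$R(F)$ takes $O(m)$ time, and so do the old edges and the map $\varphi$. We
implement the operations as follows.

With an oracle we keep a rooted spanning forest of $G_X$, which can be updated
in $O(n)$ time per edge. For an agreement query we extract the path between the
two ends, and call the oracle once.

For subset feedback vertex sets we keep two union--find structures~\cite{Tar},
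one for the components of $G_X$ and one for those of $G_X-S$. Two distinct edges
from $v$ to one component of $G_X$ agree if and only if $v\notin S$ and their
ends lie in one component of $G_X-S$.

For gain graphs we keep one union--find structure. Each vertex $z$ with parent
$y$ in the structure stores $\varphi(y)^{-1}\varphi(z)$, for a map $\varphi$ as
above on the current graph. Multiplying $\varphi$ on the left by a constant on a
whole component changes none of these values. So they can be maintained with
$O(1)$ group operations per union or pointer change. An agreement query compares
the two proposed values, both taken relative to the representative of the
component.
\end{proof}

\section{Stateless Enumeration and Memory Usage}
\label{sec:stateless}

We have not bounded the depth of the tree of solutions, so we avoid the
recursion stack, as in~\cite{AF,CGMV}. The pairs $(w,\kappa)$ of a solution are
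tried in lexicographic order. On returning from a child $T$, the search resumes
after the pair $(\pivot(T),\key(T))$, which is recomputed from $T$. To bound the
delay we use the alternating output of Uno~\cite{Uno}, which needs only the
parity of the depth. Algorithm~\ref{alg:stateless} shows the result.

\begin{algorithm}[t]
\caption{Stateless traversal of the tree of solutions}
\label{alg:stateless}
\small
\DontPrintSemicolon
$P\gets$ the root; \ $\mathit{cursor}\gets\mathrm{start}$; \
$\mathit{even}\gets\mathrm{true}$; \ output $\univ\setminus P$\;
\While{\upshape true}{
  look for the first pair $(w,\kappa)$ after $\mathit{cursor}$ with
  $\child(P,w,\kappa)\ne\mathrm{null}$\;
  \uIf{\upshape such a pair exists}{
    $P\gets\child(P,w,\kappa)$; \ $\mathit{cursor}\gets\mathrm{start}$; \
    $\mathit{even}\gets\neg\mathit{even}$\;
    \lIf{$\mathit{even}$}{output $\univ\setminus P$}
  }
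  \uElseIf{\upshape $P$ is the root}{\Return{}}
  \Else{
    \lIf{$\neg\mathit{even}$}{output $\univ\setminus P$}
    $\mathit{cursor}\gets(\pivot(P),\key(P))$; \ $P\gets\parent(P)$; \
    $\mathit{even}\gets\neg\mathit{even}$\;
  }
}
\end{algorithm}

\begin{theorem}
\label{thm:stateless}
Suppose that Requirement~\ref{req:repair} holds, with at most $c$ pairs
$(w,\kappa)$ for each solution. Then Algorithm~\ref{alg:stateless} outputs the
complement of every solution exactly once, with delay $O((c+n)\ptime)$. It uses
$O(n)$ space besides that of one pass, one repair and one key.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:parent} the solutions form a tree. By
Theorem~\ref{thm:children} each child of $P$ is produced by exactly one pair. So
the algorithm is a depth-first traversal of the tree. A solution is output on
entry if its depth is even, and on exit if its depth is odd.

One iteration makes at most $c$ calls to $\child$, and sets up at most $n$ lists
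of keys. If it moves up, it finds the pivot by testing each index for being
final, at the cost of one pass per index. It thus takes $O((c+n)\ptime)$ time.

An iteration that moves without an output arrives at odd depth. The next one
either moves down to even depth or leaves a solution of odd depth, and in both
cases it makes an output. This bounds the delay, including the time after the
last output. Only a constant number of subsets and orderings of $\univ$ are
stored at any time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:stateless} with Lemmas~\ref{lem:req}
and~\ref{lem:time}. For gain graphs use group keys if $|\Gamma|n<m$, and edge
keys otherwise. For the second item, note that the cycles avoiding $S$ obey the
rule on thetas, since any two cycles of a theta cover all its vertices.
\end{proof}

Taking $S=V$ gives the bound for feedback vertex sets in
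Table~\ref{tbl:comparison}. Taking gain $1\in\mathbb{Z}_2$ on all edges gives
the bound for odd cycle transversals. Taking $K=S$ gives the version of subset
feedback vertex set in which the vertices of $S$ cannot be deleted. Two further
consequences need a short reduction.

\begin{corollary}
The minimal node multiway cuts for $k$ terminals can be listed with delay
$O(\min\{m,kn\}\cdot m\,\alpha(n))$ and $O(n)$ additional space.
\end{corollary}

\begin{proof}
If two terminals are adjacent there is no cut. Otherwise, merge the terminals
into one undeletable vertex $r$. An edge leaving the $i$-th terminal gets gain
$i\in\mathbb{Z}_k$, and the edges that avoid the terminals get gain $0$. A cycle
is unbalanced exactly when it comes from a path between two distinct terminals
with no terminal inside. So the transversals are the multiway cuts. The merged
graph need not be stored, as its adjacency lists can be read from those of $G$.
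\end{proof}

\begin{corollary}
The minimal sets of \emph{edges} that meet all the unbalanced cycles of a biased
graph can be listed with polynomial delay and $O(m)$ space, given a
polynomial-time test for balanced cycles.
\end{corollary}

\begin{proof}
Subdivide every edge once and make all the original vertices undeletable. Cycles
and thetas are preserved, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusions}

We have shown that the minimal subset feedback vertex sets of any undirected
graph can be listed with polynomial delay and linear space, which answers the
question of Golovach et al.~\cite{GHKS}. The same algorithm works for every
biased graph, and it removes the exponential space from the listing of minimal
node multiway cuts.

The framework of Section~\ref{sec:framework} uses nothing about graphs. It needs
a scan rule under which a conflict with the newest element can be removed
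without knowing the prefix. We have not found such a rule for feedback vertex
sets in directed graphs, or for multicuts with arbitrary terminal pairs. In
those problems the newest vertex can create conflicts that have to be cut far
from it. Whether they admit polynomial delay in polynomial space is left open.

\end{document}
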